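# One Tile Without Rotations: A Translation-Only Polyomino Is Intrinsically Universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demaine et al. showed that one polygonal tile can simulate the abstract Tile Assembly Model (aTAM), provided the tile may rotate. They conjectured that a single tile that only translates cannot perform unbounded computation from a finite seed. We disprove this conjecture and remove rotation from their theorem: one fixed polyomino, with one glue and in one orientation, simulates every aTAM system at temperature 4. If the polyomino may depend on the simulated tile set, a singly seeded system can be simulated from a seed of four copies, which is optimal.

## 1. Introduction

### Previous results

Doty et al. [5] constructed a set of square tiles that, suitably seeded, simulates every system of Winfree's aTAM [10]. Demaine, Demaine, Fekete, Patitz, Schweller, Winslow and Woods [3, Theorem 5.2] replaced this set by a single polygon at temperature 2. Their polygon encodes tile types by its angle of rotation.

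For a single tile that may only translate, they proved two results.

- At temperature 3, a seed of $O(n)$ copies can simulate $n$ steps of a cellular automaton [3, Theorem 6.2].
- A seed of at most three copies either cannot grow or can grow without bound [3, §6.2].

They conjectured [3, Conjecture 6.7] that, whatever the tile, a seed of $n$ copies either grows without bound or produces only assemblies of $O(n^2)$ tiles. The abstract of the conference version asserts that longer-running simulations "must induce infinite assembly". The full version proves such a limitation only for the small seeds above, and we show that it fails for general seeds.

I know of no later improvement of these results. The constructions of [6, 9] compute with one shape but use many tile types. Tiling space by translates of one tile is a different problem: it is decidable for a polyomino [1] and undecidable for a polycube [4].

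### New results

**Theorem 1.** For every aTAM tile set $T$ and temperature $\tau$, one can compute a polyomino $P$ with a single glue, of strength 1, and with diameter polynomial in $|T|$, such that the following holds. For every finite $\tau$-stable seed $\sigma$, there is a 4-stable seed $\sigma'$ of $O(|\sigma|)$ translates of $P$ such that the **translation-only** system $(P,\sigma',4)$ simulates $(T,\sigma,\tau)$. Moreover:

1. Each simulated position corresponds to a block containing at most 549 copies of $P$.
2. If $|\sigma|=1$, then $|\sigma'|=4$.
3. Allowing rotations and reflections does not change the producible assemblies.

**Theorem 2.** There is one polyomino $P_U$, with a single glue of strength 1, that simulates every aTAM system by translation only, at temperature 4, from a computable finite seed.

Call a system *bounded* if the sizes of its producible assemblies are bounded.

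**Corollary 3.** Conjecture 6.7 of [3] is false.

- (a) Bounded translation-only single-tile systems with four-tile seeds can produce arbitrarily large assemblies.
- (b) For the fixed tile $P_U$, boundedness is undecidable. No computable function of the seed size bounds the assemblies of its bounded systems.

Section 7 shows that four seed tiles are necessary and that temperature 1 is impossible. Our temperature is 4, whereas the rotating tile of [3] works at temperature 2. Temperatures 2 and 3 remain open for translations.

### Method

As in the "slider" of [3], we encode a tile type by a small vertical offset, taken from a set with distinct triple sums. The obstacle is a symmetry of translation-only systems. If a copy at $x$ bonds to copies at $y$ and $y'$, then a copy at $y+y'-x$ bonds to them equally strongly. This unwanted copy causes the runaway growth found in [3].

Section 3 shows that this is the only obstacle, and that any third neighbour can be made to block the unwanted copy. Sections 4 and 5 organise an arbitrary aTAM computation so that the unwanted position is always occupied or has a third neighbour.

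Encoding compatibility by teeth follows [8] and [3, §4]. Section 4 adapts the scale-3 hexagon simulation of [3, §3]. The only external results used are [5] for Theorem 2, [10] for Corollary 3(b), and [3, 7] for the lower bounds.

## 2. Definitions

### Tiles and simulation

We use the model of [3]. A tile is a simple polygon whose boundary is divided into polygonal arcs called *sides*, some of which carry glues. Two sides bond when they coincide entirely and carry the same glue. A tile may attach to an assembly if it overlaps no tile and its bonds have total strength at least the temperature $\tau$. An assembly is $\tau$-*stable* if every cut of its bond graph has strength at least $\tau$. Attachment preserves stability. The aTAM is the case of non-rotating unit squares.

We write $\alpha\to\beta$ for growth by zero or more attachments. It suffices to consider finite assemblies.

We use the notion of simulation from [5]. A translate $P+v$ is recorded by its *anchor* $v\in\mathbb Z^2$. Divide $\mathbb Z^2$ into equal square blocks. A representation $R$ is a partial map from the block patterns that occur to $T$, whose value, once defined, does not change as the pattern grows. Applying $R$ to every block gives a map $R^*$ on assemblies. For all producible assemblies $\alpha'$ of the simulator we require:

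- **(S1)** $R^*(\sigma')=\sigma$.
- **(S2)** If $\alpha'\to\beta'$, then $R^*(\alpha')\to R^*(\beta')$.
- **(S3)** If $R^*(\alpha')\to\beta$, then $\alpha'\to\beta'$ for some $\beta'$ with $R^*(\beta')=\beta$.
- **(S4)** Every nonempty block equals or is adjacent to a block that represents a tile. Diagonal adjacency is allowed.

### Rule systems

Let $\omega=e^{\pi\sqrt{-1}/3}$, let $\Lambda=\mathbb Z+\mathbb Z\omega$ be the triangular lattice, and let $e_i=\omega^i$, with indices modulo 6. Thus $e_{i-1}+e_{i+1}=e_i$ and $e_{i+3}=-e_i$.

A *rule system* has a period lattice $\Pi\subseteq\Lambda$, a finite set of *roles*, and a seed. Assemblies are finite partial maps from $\Lambda$ to roles. Each role has:

- a *home*, which is a coset of $\Pi$;
- a set of *input directions* among the $e_i$;
- for each input direction $d$, a set of *accepted* roles, whose home is its own home shifted by $d$.

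Some roles are *initial* and occur only in seeds. Every other role has at least one input, and may be placed on an empty site when all its input sites hold accepted roles. Seed tiles lie in their homes, so all tiles do. The phrase "any role" always means any role with the appropriate home.

A rule system is *weighted* if each input has a weight in $\{1,2,3\}$ and the following hold.

- The weights of a non-initial role sum to 4. Those of an initial role sum to at most 3.
- All input sites of seed tiles are occupied in the seed.
- No two roles accept each other across the same edge.
- $\Pi$ has no nonzero vector of length at most 2.

For a role $r$ at $p$ and a role $s$ at $p+d$, let $w_d(r,s)$ be the weight of the input by which one accepts the other, or 0 if neither does. Then $w_d(r,s)=w_{-d}(s,r)\le3$.

In a producible assembly, every input site of every tile is occupied. So a role at an empty site receives weight only through its own inputs. Consequently:

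> **(W)** A role can be placed on an empty site if and only if its total weight to the neighbouring tiles is at least 4.

**Definition.** A weighted rule system is *safe* if the following holds in every producible assembly. Whenever an empty site $z$ has exactly two occupied neighbours $y,y'$, every role, imagined at $x=y+y'-z$, has total weight at most 3 to the tiles at $y$ and $y'$.

The site $x$ may or may not be occupied.

## 3. Realising a safe system with one polyomino

**Lemma 4.** From the $k$ roles of a weighted rule system and their rules, one can compute an integer $M$, distinct integers $0<v_r\le M/4$, and a polyomino $P$ with the properties below. The polyomino has one glue, of strength 1, and diameter polynomial in $k$.

Let $L:\Lambda\to\mathbb Z^2$ be the linear map with
$$L(e_0)=M(10,-18),\qquad L(e_1)=M(18,-8),\qquad L(e_2)=M(8,10).$$
Represent role $r$ at site $p$ by $P+L(p)+(0,v_r)$. If the system is safe and $\alpha$ is producible, then:

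1. The copies representing $\alpha$ do not overlap, and their bond strengths equal the weights.
2. The congruent copies of $P$ that can attach at temperature 4 are exactly those representing legal placements in $\alpha$.

**Proof.**

*Offsets.* Number the roles $1,\dots,k$. Put $B=3k^2+1$ and
$$o_r=r+Br^2+B^2r^3.$$
The sum $o_a+o_b+o_c$ determines the first three power sums of $a,b,c$, because the first two are less than $B$. By Newton's identities it determines the multiset $\{a,b,c\}$. Sums of two offsets therefore also determine their terms.

Hence every element of
$$D=\{o_s-o_r:r\ne s\}$$
determines its pair $(r,s)$. Put $X=o_k$ and $\Delta=2X$.

*Tasks.* For each $i\in\{0,1,2\}$ and each integer $\delta\in[-\Delta,\Delta]$, create tasks with data $(i,\delta)$:

- one *stop task*, if $\delta\notin D$;
- $w_{e_i}(r,s)$ *bond tasks*, if $\delta=o_s-o_r\in D$.

Number all tasks $j=1,\dots,J$, and write their data as $(i_j,\delta_j)$. Put
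$$K=J+2,\qquad h=6K\Delta J,\qquad M=4h,\qquad v_r=Ko_r.$$

*Body.* In units of $M$, let $F$ consist of the vertical spine $\{0\}\times[-9,9]$ and six horizontal ribs joining it to the tips
$$\pm(5,-9),\qquad \pm(9,-4),\qquad \pm(4,5).$$
These tips are the points $\pm L(e_i)/2$.

The only nonzero vectors of $L(\Lambda)$ with sup-norm at most 18 are the six $L(e_i)$. So only neighbouring translates of $F$ can meet. They meet exactly at a common tip:

- For the shift $(18,-8)$, look at the line $x=9$.
- For the shift $(10,-18)$, look at the line $y=-9$.
- For the shift $(8,10)$, the common heights are $1\le y\le9$. There $F$ has $x\le4$ and its translate has $x\ge4$, with equality only at $(4,5)$.

Return to ordinary units. Apart from two ribs sharing a tip, segments of different lattice translates of $F$ are at sup-distance at least $M$.

Thicken the spine to $[-h,h]\times[-9M-h,9M+h]$. Thicken each rib by $h$ upwards and downwards, and shorten it by 1 at its tip. Two facing ribs now leave a gap of width 2.

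*Teeth.* In coordinates centred at a tip, call $[-1,1]\times[Kn,K(n+1)]$ *cell* $n$. Define
$$R_j=[-1,1]\times[0,j+2],\qquad Q_j=[0,1]\times[1,j+2].$$
For each task $j$, add two teeth, translating these shapes from cell 0 to the stated cell.

- At the left tip $-L(e_{i_j})/2$, add $Q_j$ in cell $3\Delta j-\delta_j$.
- At the right tip $L(e_{i_j})/2$, in cell $3\Delta j$, add $R_j$ for a stop task, or the closure of $R_j\setminus Q_j$ for a bond task.

For a bond task, both teeth have on their boundary the L-shaped arc through $(1,1),(0,1),(0,j+2)$. Make this arc a side carrying the glue. No other side has glue.

All the cells used lie within the thickness of their ribs. The result is a simply connected polyomino $P$.

*Interaction of two copies.* Consider $P$ and $P+L(p)+(0,K\delta)$, where $\delta$ is an integer with $|\delta|\le\Delta$. The vertical perturbation is at most $h$.

If $p=0$, the spines overlap. Otherwise only facing ribs and their teeth can interact, since each piece is within $h$ of its segment and $3h<M$.

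For $p=e_i$ with $i\in\{0,1,2\}$, the facing teeth of tasks $j,j'$ share a cell exactly when
$$3\Delta j=3\Delta j'-\delta_{j'}+\delta,$$
that is, when $j=j'$ and $\delta=\delta_j$. Exchanging the copies covers the other three directions. Thus:

> **(N)** Copies at neighbouring sites, in direction $d$, overlap if $\delta\notin D$. If $\delta=o_s-o_r\in D$, they do not overlap, and they bond with strength $w_d(r,s)$.

There are no other bonds, even between arbitrarily placed congruent copies. Indeed, the glued sides of task $j$ have legs of lengths $1$ and $j+1$. They are congruent to no other glued side and have no nontrivial symmetry. So two bonded copies differ by a translation $\pm\big(L(e_{i_j})+(0,K\delta_j)\big)$.

Neighbouring tiles of $\alpha$ have different homes, hence different roles. This proves (1).

*Attachments.* Legal placements can attach, by (N) and (W).

Conversely, suppose a copy attaches. It has a bond, so it equals $P+L(z)+(0,K\xi)$ for some $z\in\Lambda$ and some integer $\xi\in(-X,2X)$. In particular $|\xi-o_a|\le\Delta$ for every role $a$. The site $z$ is empty, since otherwise two spines overlap.

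The occupied neighbours of $z$ have pairwise distinct roles. For each such role $a$, (N) gives
$$\xi=o_a+o_{s_a}-o_{r_a},\qquad r_a\ne s_a .$$

If $\xi=o_t$ for some role $t$, the bond strengths are the weights of $t$ at $z$. By (W), the attachment is a legal placement.

Otherwise $r_a\ne a$ for every $a$. There are at least two occupied neighbours, since each contributes strength at most 3. For any two of their roles $a,b$, uniqueness of triple sums gives the multiset identity
$$\{a,s_a,r_b\}=\{b,s_b,r_a\}.$$
As $r_a\notin\{a,s_a\}$, we get $r_a=r_b=:r$. As $a\ne b$, it follows that $s_a=b$ and $s_b=a$.

A third neighbour with role $c$ would likewise give $s_a=c$, which is impossible. So $z$ has exactly two occupied neighbours $y,y'$, with roles $a,b$. The total bond strength is
$$w_{z-y}(r,b)+w_{z-y'}(r,a).$$
This is the total weight of role $r$, imagined at $y+y'-z$, to the tiles at $y'$ and $y$. By safety it is at most 3, a contradiction. ∎

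## 4. From the aTAM to a cooperative rule system

Fix $T$ and $\tau$. We define an unweighted rule system $\mathcal A$ with period lattice $3\Lambda$.

Identify the aTAM position $(x,y)$ with the *centre site* $c=3(xe_1+ye_2)$. The four *side directions* are $\pm e_1,\pm e_2$. Put $(\pm e_1)^*=\pm e_2$ and $(\pm e_2)^*=\pm e_1$. Then $d-d^*=\pm e_0$ for each side direction $d$.

A *label* is a pair $\lambda=(t,C)$, where $t\in T$ and $C$ is a set of side directions. The set $C$ is used only to build seeds. Roles at centre sites carry labels. The other non-initial roles are:

| Role | Site | Inputs |
|---|---|---|
| $\mathrm{Out}(e_i,\lambda)$ | $c+e_i$ | a centre labelled $\lambda$ at $c$; any role at $c+e_{i-1}$ |
| $\mathrm{Corner}_\pm$ | $c\pm(e_1+e_2)$ | any roles at $c\pm e_1$ and $c\pm e_2$ |
| $\mathrm{In}(d,\lambda)$ | $c+d$ | $\mathrm{Out}(-d,\lambda)$ at $c+2d$; a Corner at $c+2d-d^*$ |
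| $\mathrm{Help}(d)$ | $c+d-d^*$ | any $\mathrm{In}(d,\cdot)$ at $c+d$; a Corner at $c+2d-d^*$ |

There are two kinds of non-initial centre role.

- **Growth centres.** There is one for each $t\in T$ and each set $S$ of sides of $t$ with total strength at least $\tau$. Its label is $(t,\emptyset)$. At $c+d$, for each $d\in S$, it accepts the roles $\mathrm{In}(d,(t',C'))$ for which side $-d$ of $t'$ matches side $d$ of $t$.
- **Seed centres.** There is one for each label and each singleton $S=\{d\}$. At $c+d$ it accepts the roles $\mathrm{In}(d,(t',C'))$ with $-d\in C'$.

In both cases, if $|S|\le2$, fix one $d\in S$ and add an input at $c+d-d^*$ that accepts any role.

A seed of $\mathcal A$ consists of two initial roles without inputs, called *roots*: a centre with any chosen label at $0$, and a blank role at $e_0$.

Two properties follow directly from the rules.

- **(A1)** Every non-initial role has two, three or four inputs. If it has two, the input sites are adjacent to each other.
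- **(A2)** The first placement is always at $e_1$, with inputs $0,e_0$. The second is always at $e_2$, with inputs $0,e_1$.

**Lemma 5.** Every producible assembly of $\mathcal A$ has the following properties.

- (a) If $c+d$ holds $\mathrm{In}(d,\lambda)$, then $c+3d$ holds a centre labelled $\lambda$.
- (b) Suppose $c$ is empty and $c+3d$ holds a centre labelled $\lambda$. Without placing a centre, we can extend the assembly so that $c+d$ holds $\mathrm{In}(d,\lambda)$ and $c+d-d^*$ is occupied.
- (c) Every tile is within sup-distance 2 of an occupied centre site, in the basis $e_1,e_2$.

**Proof.** Parts (a) and (c) follow by tracing inputs in the table.

For (b), the centre at $c+3d$ has an occupied neighbour, namely an input or the blank root. Go around it, filling each empty neighbour with an Out role. Then fill its two Corners.

Since $c$ is empty, (a) shows that $c+2d$ cannot hold $\mathrm{In}(-d,\cdot)$. So it holds $\mathrm{Out}(-d,\lambda)$. The site $c+d$ cannot hold an Out role, so by (a) it is empty or already holds $\mathrm{In}(d,\lambda)$. Fill it if necessary. Finally, place $\mathrm{Help}(d)$ if its site is empty. ∎

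## 5. Making the system safe

We now simulate $\mathcal A$ by a safe weighted system $\mathcal B$ with a four-tile seed.

### 5.1 Hubs and lanes

Let $g=5+4\omega$. The period lattice is $g\Lambda$, of index 61. A site $u$ of $\mathcal A$ corresponds to the *hub* $gu$.

In the *coordinates of* $(u,i)$, the pair $(a,b)$ denotes $gu+ae_i+be_{i+1}$. Define
$$\mathrm{Lane}(u,i)=\{(a,b):1\le a\le4,\ 0\le b\le4\}.$$
This lane joins the hubs $(0,0)$ and $(5,4)=g(u+e_i)$. It equals $\mathrm{Lane}(u+e_i,i+3)$, and the two coordinate systems are related by the half-turn
$$(a,b)\mapsto(5-a,4-b).$$

The hubs and lanes partition $\Lambda$. To check this, identify $\Lambda/g\Lambda$ with $\mathbb Z/61$ by $\omega\mapsto14$. The lanes occupy the following residues.

| $i$ | Residues |
|---|---|
| 0 | 1–4, 15–18, 29–32, 43–46, 57–60 |
| 1 | 5–8, 14, 19–21, 27, 28, 33, 34, 40–42, 47, 53–56 |
| 2 | 9–13, 22–26, 35–39, 48–52 |

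The sites $(a,-1)$ with $1\le a\le5$ form the *wall* of $(u,i)$. They are the sites $(1,a-1)$ of $\mathrm{Lane}(u,i-1)$.

### 5.2 Ordinary roles

For each role $r$ of $\mathcal A$, create a hub role $H(r)$. For each $r$ and $i$, also create a *program* $(r,i)$. It consists of twenty roles, one for each site of a lane in direction $e_i$, with the following inputs and weights.

| Site | Inputs : weights | Kind |
|---|---|---|
| $(1,0)$ | $(0,0):2,\quad(1,-1):1,\quad(2,-1):1$ | first |
| $(1,b)$, $b\ge1$ | $(1,b-1):2,\quad(2,b-1):2$ | narrow |
| $(2,b)$ | $(1,b):1,\quad(3,b-1):3$ | wide |
| $(3,b)$ | $(2,b):3,\quad(4,b-1):1$ | wide |
| $(4,0)$ | $(3,0):3,\quad(5,-1):1$ | wide |
| $(4,b)$, $b\ge1$ | $(3,b):2,\quad(4,b-1):2$ | narrow |

An input inside the lane accepts only the role of the same program. The input $(0,0)$ accepts only $H(r)$. An input on the wall accepts any role. The role at $(4,4)$ is the *tip* of the program; it is adjacent to the far hub.

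For non-initial $r$, the role $H(r)$ has the same input directions as $r$. In direction $e_i$, it accepts the tips of those programs $(s,i+3)$ for which $r$ accepts $s$ in that direction. Its weights are $(2,2)$, $(2,1,1)$ or $(1,1,1,1)$, according to its number of inputs.

Inside a lane, the input relation generates the partial order given by
$$(a,b)<(a+1,b),\qquad (a,b)<(a-1,b+1).$$
Its least element is $(1,0)$ and its greatest is $(4,4)$. **The half-turn reverses this order.** So a program occupies a down-set of its lane, while a program coming from the other end occupies an up-set. If a tip is present, its program fills the lane.

### 5.3 Starting from four tiles

Write $ab$ for the site $ae_0+be_1$, and let
$$\Sigma=\{ab:0\le a\le5,\ 0\le b\le4\}.$$
This parallelogram consists of the two root hubs $00$ and $54$, the lane between them, row 0 of $\mathrm{Lane}(0,1)$, and row 0 of $\mathrm{Lane}(e_0,4)$.

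Delete the hub roles of the roots, and those roles of the roots' programs that would lie in $\Sigma$. In their place, for each seed of $\mathcal A$, create thirty *start roles*, one for each site of $\Sigma$. Start roles accept only start roles made for the same seed.

The start roles in columns $0$ and $5$ are *stand-ins*. An ordinary role accepts a stand-in exactly when it would have accepted the deleted role at that site. Ordinary roles accept no other start role.

The seed of $\mathcal B$ consists of initial start roles at $22,31,32,23$. Each has the next in this cyclic list as its only input, with weights $1,3,3,3$ respectively. Every cut of this four-cycle has weight at least 4.

The other start roles are listed below in a possible order of placement, left half first. A star marks a *wide* role, meaning that its two inputs are not adjacent. For a site $p$ with inputs $y,y'$, the column $m$ gives $y+y'-p$.

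| Site | Inputs : weights | $m$ | Site | Inputs : weights | $m$ |
|---|---|---|---|---|---|
| 21 | 22:2, 31:2 | 32 | 50 | 51:3, 41:1 | 42 |
| 12 | 21:3, 22:1 | 31 | 40\* | 50:2, 31:2 | 41 |
| 13\* | 12:1, 23:3 | 22 | 30\* | 40:3, 21:1 | 31 |
| 03 | 12:2, 13:2 | 22 | 20 | 30:2, 21:2 | 31 |
| 04 | 03:3, 13:1 | 12 | 11\* | 20:3, 12:1 | 21 |
| 14\* | 04:2, 23:2 | 13 | 02 | 03:3, 12:1 | 13 |
| 24 | 14:3, 23:1 | 13 | 01 | 02:1, 11:3 | 12 |
| 33\* | 24:1, 32:3 | 23 | 10\* | 01:1, 20:3 | 11 |
| 34 | 24:2, 33:2 | 23 | 00 | 01:2, 10:2 | 11 |
| 43 | 34:3, 33:1 | 24 | 52 | 51:3, 42:1 | 41 |
| 42\* | 43:1, 32:3 | 33 | 53 | 52:1, 43:3 | 42 |
| 41\* | 42:1, 31:3 | 32 | 44\* | 53:1, 34:3 | 43 |
| 51 | 41:2, 42:2 | 32 | 54 | 53:2, 44:2 | 43 |

An *ancestor* of a site is a site reached from it by repeatedly following inputs. Two facts can be read from the table.

- **(Σ1)** In each entry, $m$ is a seed site or an ancestor of one of the inputs.
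- **(Σ2)** Every site of $\Sigma$ other than $00$ and $54$ is an ancestor of one of these two.

### 5.4 The simulation is exact

For a producible assembly $\alpha$ of $\mathcal B$, let $\pi(\alpha)$ consist of the seed of $\mathcal A$, together with role $r$ at $u$ whenever $gu$ holds an ordinary role $H(r)$.

**Lemma 6.**

- (a) No ordinary role is ever placed in $\Sigma$.
- (b) Placing an ordinary hub changes $\pi(\alpha)$ by a legal placement of $\mathcal A$. Other placements leave it unchanged.
- (c) Every legal placement in $\pi(\alpha)$ can be realised by an extension of $\alpha$ that places no other ordinary hub.

**Proof.** Following inputs shows that start roles occur only at their own sites in $\Sigma$. It also shows that, until (a) is first violated, a tile of program $(r,i)$ in $\mathrm{Lane}(u,i)$ implies $\pi(\alpha)(u)=r$. So (b) holds until that time.

Consider a first violation of (a). Suppose two ordinary hubs have already been placed. By (A2), the first two are $ge_1$ and $ge_2$. They used the tips of the root programs in $\mathrm{Lane}(e_0,2)$ and $\mathrm{Lane}(0,2)$. These programs require $54$ and $00$. By (Σ2), $\Sigma$ is already full, a contradiction.

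So the domain of $\pi(\alpha)$ is contained in $\{0,e_0,e_1\}$. The root programs have no roles in $\Sigma$. If $e_1$ is present, its lanes to both roots have already been filled from the roots, and its other lanes miss $\Sigma$. Thus no program can enter $\Sigma$, and no tip points at either root hub. No violation is possible, which proves (a) and (b).

For (c), first complete $\Sigma$. Every site $u$ of $\pi(\alpha)$ now has a full incident lane, either an input lane or the lane inside $\Sigma$.

We claim that if $\mathrm{Lane}(u,i-1)$ is full, then $\mathrm{Lane}(u,i)$ can be filled. Take a minimal empty site in the order of the outgoing program $(\pi(\alpha)(u),i)$. Its inputs inside the lane are occupied. None belongs to the incoming program, because that program occupies an up-set. So these inputs are accepted. The hub and the wall are present as well, and the site can be filled. Repeating this proves the claim.

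Going around each hub, we can therefore fill all lanes incident to sites of $\pi(\alpha)$. A lane leading to an empty site of $\pi(\alpha)$ has no incoming program, so it ends in the tip of the outgoing program. The desired hub can now be placed. ∎

### 5.5 Safety

**Lemma 7.** $\mathcal B$ is a safe weighted rule system.

**Proof.** The conditions for a weighted system follow from the tables.

Suppose safety fails. Then an empty site $z$ has exactly two occupied neighbours $y,y'$, and some role $s$ at $x=y+y'-z$ has total weight at least 4 to them. Both weights are positive. In each case below we show that the weight is too small, that $z$ is occupied, or that $z$ has a third occupied neighbour.

**Case 1: $s$ accepts both tiles as inputs.** Then $y,y'$ are its only inputs, since its weights sum to 4. We show that $z$ is occupied.

- If $s$ is a wide program role at $(a,b)$, then $z=(a,b-1)$. This is an input of its input $(a-1,b)$.
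- If $s$ is narrow at $(1,b)$, then $z=(2,b-2)$, an input of $(1,b-1)$. This remains true when $(1,b-1)$ is the stand-in $01$ or $53$, since $z$ is then $11$ or $43$.
- If $s$ is narrow at $(4,b)$, then $z=(3,b-1)$. This is an input of $(2,b)$, which is an input of $(3,b)$.
- If $s$ is an ordinary hub role, then by (A1) its inputs are $x+e_i$ and $x+e_{i+1}$ for some $i$. So $z=x+e_i+e_{i+1}$ lies in the full lane whose tip is at $x+e_i$.
- If $s$ is a start role, apply (Σ1).

**Case 2: one of the two tiles has $x$ as an input site.** Then $x$ is occupied. Hence $x$ is neither $z$ nor a neighbour of $z$. Since
$$z-x=(y-x)+(y'-x),$$
the angle $yxy'$ is neither $180^\circ$ nor $120^\circ$. So $x,y,y'$ form a unit triangle, and $z$ is the reflection of $x$ in the edge $yy'$.

*Case 2a: no start role is involved.* Modulo $g\Lambda$ there are 122 unit triangles:

- 72 inside lanes;
- 42 between a row 0 and its wall, namely $\{(a,0),(a,-1),(a+1,-1)\}$ for $1\le a\le4$ and $\{(a-1,0),(a,0),(a,-1)\}$ for $2\le a\le4$, in each of six directions;
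- 6 at a hub;
- 2 where three lanes meet.

In the first two families, the two positive weights force the roles inside the lane to belong to one program. In the second family this is the outgoing program. Use the coordinates of that program. Every triangle is then of one of five types.

1. *It contains a wide site $(a,b)$ and the site $(a,b-1)$.* The edge between these has weight 0, so it is $yy'$. Then $x$ and $z$ are the two inputs of the wide tile, and $z$ is occupied.

2. *It consists of a narrow site and its inputs.* The weights are $2,2$ at the narrow site and $1$ on the opposite edge. So $x$ is the narrow site, and Case 1 applies.

3. *It is $\{(1,0),(1,-1),(2,-1)\}$.* The weights are at most $1,1,2$, and no two sum to 4.

4. *It is the hub triangle $\{(0,0),(1,0),(1,-1)\}$.* The edges at the hub have weight at most 2, and the third has weight at most 1. So $x=(0,0)$ and $z=(2,-1)$. If $(1,0)$ holds the first tile of an outgoing program, then $z$ is one of its inputs. Otherwise it holds an incoming tip, and $(2,0)$ is a third occupied neighbour of $z$.

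5. *It is $\{(4,0),(5,0),(5,-1)\}$, where three lanes meet.* Its centre is the centroid of the hubs $(0,0),(5,4),(9,-5)$. By rotation through $120^\circ$, each of its edges is the edge from $(4,0)$ to $(5,-1)$ in some lane's coordinates. All three weights are therefore at most 1.

*Case 2b: a start role is involved, but the triangle is not contained in $\Sigma$.* Ordinary roles have positive weight only to those start roles that are stand-ins, and these weights are the ordinary ones.

The boundary edges of $\Sigma$ that meet stand-ins form the path
$$10,\ 00,\ 01,\ 02,\ 03,\ 04,\ 14$$
and its image under the half-turn. Along both paths the weights are $2,2,1,3,3,2$. These are the ordinary values, except for the last. That last edge lies in a triangle of type 5, where the largest sum is now $2+1<4$.

It remains to check the occupancy arguments of Case 2a. In type 1 the wide tile is ordinary, since otherwise the triangle lies in $\Sigma$. In type 4, the tile at $(1,0)$ may now be the start tile $10$ or $44$. Its input $20$ or $34$, respectively, is the required third neighbour. So Case 2a applies.

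*Case 2c: the triangle lies in $\Sigma$.* Its three tiles are start tiles, by Lemma 6(a). Ordinary roles accept these only from sites outside $\Sigma$, so $s$ is the start role actually present at $x$.

Of the 69 edges of $\Sigma$, exactly $4+2\cdot26=56$ have positive weight. The other thirteen are the ten edges from a starred site to its $m$, and the edges $22$–$32$, $02$–$11$ and $43$–$52$. If the triangle contains one of these, that edge is $yy'$.

- For a starred site, $z$ is one of its inputs.
- For $22$–$32$, $z$ is a seed site.
- For $02$–$11$, either $x=12$ and the weights sum to 2, or $z=12$, which is an input of $02$.
- For $43$–$52$, either $x=42$ and the weights sum to 2, or $z=42$, which is an input of $52$.

Otherwise all three edges are positive, and the triangle consists of a site $p$ of the table and its two inputs. By Case 1 we may assume $x\ne p$.

For $p\in\{21,03,34,51,20,00,54\}$, the input weights are $2,2$ and the edge between the inputs has weight 1. The sum at $x$ is then 3.

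For the remaining seven sites, the input weights are $3,1$ and the edge between the inputs has weight 2. So $x$ is the input of weight 3. If $q$ is the other input, then $z=p+q-x$ has the further neighbour $2q-x$:

| $p$ | 12 | 04 | 24 | 43 | 50 | 02 | 52 |
|---|---|---|---|---|---|---|---|
| $2q-x$ | 23 | 23 | 32 | 32 | 31 | 21 | 33 |

Each of these is a seed site or an ancestor of $p$, so it is occupied. This finishes the last case. ∎

## 6. Proofs of the main results

### Proof of Theorem 1

The roles and rules of $\mathcal B$ depend only on $T$ and $\tau$, and there are $O(|T|)$ roles. Let $P$ be the polyomino of Lemma 4. By Lemma 7, growth from the four copies representing a seed of $\mathcal B$ is exactly growth in $\mathcal B$, even if rotations and reflections are allowed. These four copies form a 4-stable assembly.

*Blocks.* We have $L(ge_1)=(122M,0)$ and $L(ge_2)=(0,122M)$. So the hub of the aTAM position $(x,y)$ maps to $366M(x,y)$. Use blocks of side $366M$ centred at these points.

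Each block contains $9\cdot61=549$ points of $L(\Lambda)$. Their coordinates are even multiples of $M$, while block boundaries lie at odd multiples of $M$. The offsets $v_r$ therefore move no anchor across a boundary.

An anchor determines its site and its role. Let a block represent $t$ if it contains either of the following:

- an ordinary hub $H(r)$, where $r$ is a centre labelled $(t,C)$;
- the start tile $22$ made for a root labelled $(t,C)$.

The site $22$ maps to $M(56,-52)$, which lies in the block at the origin. So $R^*$ reads off exactly the tile types in the centre labels of $\pi(\alpha)$.

*Seed.* Translate $\sigma$ so that it contains the origin, and choose a spanning tree of it rooted there. Label each position by its tile type and the set of directions to its children.

Start from the four-tile seed for the root's label. By Lemmas 5(b) and 6(c), we can place seed centres with the chosen labels along the tree, and no other centres. Let $\sigma'$ be the resulting assembly of copies of $P$. It is 4-stable and satisfies (S1). If $|\sigma|=1$, nothing is added and $|\sigma'|=4$.

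*Dynamics.* In $\sigma'$, every position requested by a set $C$ is filled, and growth centres have $C=\emptyset$. By Lemma 5(a), no further seed centre can be placed.

By Lemmas 5(a) and 6(b), every later centre is a legal aTAM attachment. This gives (S2). By Lemmas 5(b) and 6(c), every legal aTAM attachment can be carried out from every representing assembly, without placing another centre. This gives (S3).

*Locality.* Every tile of $\mathcal B$ lies at a site $gu+ae_i+be_{i+1}$ with $u$ in $\pi(\alpha)$, $0\le a\le5$ and $0\le b\le4$. By Lemma 5(c), its anchor is within sup-distance
$$2\cdot122M+9\cdot18M+M/4<\tfrac32\cdot366M$$
of the centre of a block that represents a tile. This gives (S4), and also $|\sigma'|\le9\cdot549\,|\sigma|$. ∎

### Proof of Theorem 2

The main theorem of [5] gives a fixed aTAM tile set $U$ with the following property. Every aTAM system $\mathcal T$ is simulated, in the sense of Section 2, by $(U,\sigma_{\mathcal T},2)$ for a computable finite seed $\sigma_{\mathcal T}$. Let $P_U$ be the polyomino of Theorem 1 for $U$ and temperature 2.

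Conditions (S1)–(S3) are preserved when simulations are composed. To preserve (S4), we first replace $\mathcal T=(T,\sigma,\tau)$ by a padded copy $\mathcal T'$ at scale 5, using minimal glue sets as in [2].

For each $t\in T$ and each inclusion-minimal set $S$ of its sides with total strength at least $\tau$, the system $\mathcal T'$ has a central tile carrying the glues of $t$ on $S$. On each other side, this tile starts a straight line of four tiles, joined by private glues of strength $\tau$. The last tile of the line shows the glue of $t$ on that side to the next central position. The copied glues are tagged with their direction of travel, so opposite lines never bond. The seed is hard-coded with private types, and adjacent seed positions are joined by complete lines of strength $\tau$.

A line can be obstructed only when the central positions at both its ends are occupied. Hence $\mathcal T'$ satisfies (S1)–(S3) with respect to $\mathcal T$. All its tiles are within distance 4 of a central tile.

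Now simulate $\mathcal T'$ by $U$, and that system by $P_U$. Each step extends the occupied region by at most one cell of $\mathcal T'$. So every anchor lies within 6 cells of a central tile, and hence in the same or an adjacent $5\times5$ block. This is (S4). ∎

### Proof of Corollary 3

By (S1)–(S4), a simulator is bounded if and only if the simulated system is bounded.

For (a), apply Theorem 1 to the singly seeded system with $N$ tile types that builds a line of length $N$ and stops. The simulator has a four-tile seed, is bounded, and produces an assembly of at least $N$ tiles.

For (b), the standard simulation of Turing machines [10] gives, for each machine, an aTAM system that is bounded exactly when the machine halts. By Theorem 2, boundedness for $P_U$ is undecidable.

Suppose a computable function $f$ bounded the assembly sizes of its bounded systems in terms of the seed size $n$. Each assembly admits only finitely many attachments, and they can be computed. We could then decide boundedness by searching for a producible assembly with more than $f(n)$ tiles, a contradiction. ∎

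## 7. Lower bounds

**Four seed tiles are necessary.** By [3, §6.2], a translation-only single-tile system with at most three seed tiles either cannot grow or is unbounded. It therefore cannot simulate an aTAM system that attaches one tile to its seed and stops. So the seed size in Theorem 1(2) is optimal, whatever the simulator's temperature.

**Temperature 1 is impossible.** We use Franks' lemma [7, Proposition 1.3]. Let $f$ be an orientation-preserving homeomorphism of the plane without fixed points. Let $U_1,\dots,U_n$ be pairwise disjoint open topological discs with $f(U_i)\cap U_i=\emptyset$. Then the directed graph with an arc $i\to j$ whenever $f(U_i)\cap U_j\ne\emptyset$ has no cycle.

**Proposition 8.** Suppose two non-overlapping translates $P$ and $P+v$ of a simple polygon bond with total strength at least $\tau$. Then every finite nonempty assembly of translates of $P$ admits an attachment at temperature $\tau$.

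**Proof.** Apply Franks' lemma to translation by $v$ and the interiors of the tiles. The graph has a vertex with no outgoing arc. The translate of that tile by $v$ overlaps no tile and bonds with strength at least $\tau$. ∎

So at temperature 1, a translation-only single-tile system that can grow at all is unbounded, whatever its seed. The least temperature at which one translating tile is intrinsically universal is therefore 2, 3 or 4.
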